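\documentclass[reqno]{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\ov{\overline}
\def\phi{\varphi}
\def\d{\partial}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]

\title[Algebraicity via linear reflection]{Algebraicity of local holomorphisms via reflection of linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zaitsev's theorem that a holomorphic map sending a
generic minimal real-algebraic submanifold into a real-algebraic submanifold
without analytic discs is algebraic. The reflection is applied to two linear
subspaces, each the orthogonal complement of the other, rather than to the map.
It then reduces to Gaussian elimination.
\end{abstract}
\maketitle

\section{Introduction}

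A real submanifold $M\subset\C^n$ is called {\em real-algebraic} if
\begin{equation}\label{Meq}
M=\{z\in U : r_1(z,\bar z)=\cdots=r_l(z,\bar z)=0\}
\end{equation}
with $U\subset\C^n$ open and $r_1,\ldots,r_l$ polynomials. A {\em local
holomorphism} from $M$ into $M'\subset\C^{n'}$ is a holomorphic map
$f\colon D\to\C^{n'}$, defined in a domain $D$ meeting $M$, with
$f(M\cap D)\subset M'$. A holomorphic or meromorphic map $f$ is {\em algebraic}
if each component satisfies a nontrivial polynomial equation
$\Phi_j(z,f_j(z))=0$. If the $\Phi_j$ have least degree in the last variable,
then by the implicit function theorem they define the graph of $f$ near a
general point. Thus $f$ is also algebraic in the sense of \cite{Z}.

The study of such maps goes back to Poincar\'e~\cite{Po}. Their algebraicity was
proved by Webster~\cite{W} for biholomorphisms of Levi-nondegenerate
hypersurfaces, by Huang~\cite{H} for maps between strictly pseudoconvex
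hypersurfaces of different dimensions, and by Baouendi, Ebenfelt and
Rothschild~\cite{BER} for biholomorphisms in higher codimension, under
minimality and nondegeneracy assumptions. The purpose of this paper is to give a
simple proof of the following theorem of Zaitsev~\cite{Z}, which allows all
dimensions and codimensions.

\begin{Th}\label{main}
Suppose that real-algebraic submanifolds $M\subset\C^n$ and $M'\subset\C^{n'}$
admit
\begin{enumerate}
\item no nonconstant local holomorphism from $M$ into $\R$, and
\item no nonconstant local holomorphism from $\C$ into $M'$.
\end{enumerate}
Then all local holomorphisms from $M$ into $M'$ are algebraic.
\end{Th}

For connected $M$, condition~1 says that $M$ is generic and minimal at some
point; we shall use it only in the form stated. Condition~2 excludes analytic
discs from $M'$.

Two approaches to Theorem~\ref{main} are known. Zaitsev confines the value of
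$f$ to the intersection of two algebraic families obtained by reflecting twice.
After stratifying these families he gets an identity between jets at three
points, which he iterates along the Segre sets of \cite{BER}.
Merker~\cite{Me1} shortened this argument by appealing to a separate
algebraicity theorem: on a minimal manifold, a function algebraic on every Segre
variety is algebraic. The second approach, due to Coupet, Meylan and
Sukhov~\cite{CMS} for Segre-transversal $M$ and to Merker~\cite{Me2} in general,
studies a transcendence basis of $f$ by elimination. It also rests on separate
algebraicity, whose proof takes several sections of \cite{Me2}.

Our method is to make the target linear. Written with a single polynomial, the
condition $f(M)\subset M'$ becomes $u(z)^Tv(\zeta)=0$ on the complexification of
$M$, for certain vector functions $u$ and $v$. Let $E$ consist of all vector
functions of $z$ orthogonal to $v$, and $E'$ of all vector functions of $\zeta$
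orthogonal to $E$. Each of these spaces is the orthogonal complement of the
other. The first step (Proposition~\ref{reflect}) is that each is therefore given
rationally by the jets of the other, by Gaussian elimination. This is a closed
system, involving two points only, from which $f$ has disappeared. The second
step (Proposition~\ref{iterate}) is that solutions of such a system are
algebraic. Then $E$ and $E'$ cut out an algebraic family of complex subvarieties
of $M'$ through the values of $f$, and condition~2 finishes the proof. No
stratification of families, separate algebraicity theorem or minimality
criterion is needed, and no result on CR geometry is quoted.

Several of the ideas have precedents. The pair $(E,E')$ is a linear version of
Zaitsev's double reflection, and the way we use condition~2 is his. Splitting a
defining function into holomorphic and antiholomorphic factors, in order to find
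complex varieties by linear conditions, is due to D'Angelo~\cite{DA}; see
\cite{GN} for the use of orthogonality in maps between hyperquadrics.
Lemma~\ref{polar} is a form of the classical linear disjointness of constants in
differential algebra \cite{Ko}, and related arguments occur in \cite{CMS},
\cite{Me2} and \cite{MMZ}. Proposition~\ref{iterate} is a variant of the
propagation of jets in \cite{BER} (see also \cite{Me2}, \cite{LM}), which we
prove by Krener's maximal dimension argument \cite{Kr}. What we have not found
in the literature is the passage to the closed linear system $(E,E')$.

\section{Algebraic functions on the complexification}

Besides the constant rank and Frobenius theorems, we use three textbook facts.
\begin{enumerate}
\item[(a)] Algebraic holomorphic functions are preserved by arithmetic
operations, differentiation, composition and the implicit function theorem
\cite[Chapter~V]{BERb}.
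\item[(b)] Outside a proper algebraic subset, a nonempty real-algebraic set is
locally the zero set of real polynomials with independent differentials
\cite[\S3.3]{BCR}.
\item[(c)] If $\pi\colon Z\to Z_0$ is a dominant morphism of irreducible complex
algebraic varieties, then every component of a nonempty fiber has dimension at
least $\dim Z-\dim Z_0$ \cite[\S I.8]{Mu}.
\end{enumerate}

From now on $M$ satisfies condition~1 and $D$ is a domain meeting $M$. The real
Zariski closure of $M\cap D$ coincides with $M$ in $U\cap D$. By (b) there is a
point $p\in M\cap D$ near which $M=\{\rho(z,\bar z)=0\}$, where
$\rho=(\rho_1,\ldots,\rho_d)$ consists of real polynomials with independent
differentials. Let $\M$ be a small connected neighborhood of $o:=(p,\bar p)$ in
$$\{(z,\zeta)\in\C^n\times\C^n : \rho(z,\zeta)=0\}.$$
This is a complex manifold of dimension $2n-d$. The map $z\mapsto(z,\bar z)$
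embeds $M$, near $p$, as a totally real submanifold of $\M$ of real dimension
$2n-d$. Hence
\begin{equation}\label{uniq}
\text{no proper analytic subset of $\M$ contains a neighborhood of $p$ in $M$.}
\end{equation}
In particular, the rank of any family of holomorphic vector functions on $\M$
attains its maximum at points of $M$ arbitrarily close to $p$.

The following lemma is standard. Put $m:=n-d$, $t:=(z_1,\ldots,z_m)$ and
$\tau:=(\zeta_1,\ldots,\zeta_m)$.

\begin{Lemma}\label{charts}
After moving $p$, renumbering the coordinates and shrinking $\M$, we have:
\begin{enumerate}
\item[(i)] $(t,\zeta)$ and $(z,\tau)$ are charts on $\M$ with algebraic inverses;
\item[(ii)] the vector fields $X_j:=\d/\d t_j$ of the first chart and
$Y_j:=\d/\d\tau_j$ of the second, together with their iterated brackets, span
the tangent space of $\M$ at every point.
\end{enumerate}
\end{Lemma}

\begin{proof}
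Move $p$ so that the projection $\M\ni(z,\zeta)\mapsto z$ has maximal rank at
$o$. If this rank were less than $n$, the constant rank theorem would give a
nonconstant holomorphic function near $p$ vanishing on $M$, against condition~1.
So the projection is submersive at $o$, i.e.\ $\d\rho/\d\zeta(o)$ has rank $d$.
We may assume that its last $d$ columns are independent. The same then holds for
the conjugate matrix $\d\rho/\d z(o)$, and (i) follows from (a).

Move $p$ again so that the span in (ii) has maximal dimension at $o$. If it is
not the whole tangent space, the Frobenius theorem gives a nonconstant
holomorphic function $h$ near $o$ with $X_jh=Y_jh=0$ for all $j$. By (i),
$h=\phi(z)=\psi(\zeta)$. The holomorphic function $\psi^*(z):=\ov{\psi(\bar z)}$
equals $\bar\phi$ on $M$. Thus $\phi+\psi^*$ and $i(\phi-\psi^*)$ are real on
$M$, hence constant by condition~1. So $h=\phi$ is constant, a contradiction.
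\end{proof}

We call a function on $\M$ algebraic if it is algebraic in one, and hence in
both, of these charts.

\section{Reflection of linear subspaces}

Let $F$ be the field of germs at $o$ of meromorphic functions on $\M$. Let $A$
and $B$ be the subfields of germs depending only on $z$ and only on $\zeta$
respectively. By Lemma~\ref{charts}(i),
$$A=\{h\in F : Y_1h=\cdots=Y_mh=0\},\qquad B=\{h\in F : X_1h=\cdots=X_mh=0\}.$$
For a matrix $c$ over $A$ (resp.\ $B$), let $\langle c\rangle\subset F$ be the
field generated by the algebraic holomorphic germs and the entries of all
derivatives $\d^\alpha c$, $|\alpha|\ge0$, with respect to $z$ (resp.\ $\zeta$).
By the chain rule, $\langle c\rangle$ is stable under all $X_j$ and $Y_j$.

Recall that a subspace $E\subset K^N$, where $K$ is a field, has a unique basis
$e_1,\ldots,e_k$ in reduced echelon form. It has pivot positions
$j_1<\cdots<j_k$, and the $j_i$-th entry of $e_s$ is $\delta_{is}$. Let $P_E$ be
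the $N\times N$ matrix of the projection
$$x\mapsto x_{j_1}e_1+\cdots+x_{j_k}e_k$$
onto $E$. By Gaussian elimination, the entries of $P_E$ lie in any subfield of
$K$ containing the entries of some spanning set of $E$.

\begin{Lemma}\label{polar}
Let $c$ be a matrix over $B$ with $N$ rows and let $E:=\{x\in A^N : x^Tc=0\}$.
Then $P_E$ has entries in $\langle c\rangle$. The same holds with $A$ and $B$
interchanged.
\end{Lemma}

\begin{proof}
Let $V\subset F^N$ be the $F$-span of the columns of all the matrices
$Y^\alpha c=Y_1^{\alpha_1}\cdots Y_m^{\alpha_m}c$. Then $P_V$ has entries in
$\langle c\rangle$, and $V$ is stable under each $Y_j$. If $e$ belongs to the
reduced echelon basis of $V$, then $Y_je$ lies in $V$ and vanishes in all pivot
positions, so $Y_je=0$. Hence $P_V$ has entries in $A\cap\langle c\rangle$.

For $x\in A^N$ we have $Y^\alpha(x^Tc)=x^TY^\alpha c$. Therefore $x\in E$ if and
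only if $x^TP_V=0$. Since $P_V$ is a projection, $E$ is spanned by the columns of
$I-P_V^T$, whose entries lie in $\langle c\rangle$. For the last statement use
the $X_j$ in place of the $Y_j$.
\end{proof}

\begin{Prop}\label{reflect}
Let $u\in A^N$ and $v\in B^N$ satisfy $u^Tv=0$. Then there are $N\times N$
matrices $P$ over $A$ and $P'$ over $B$ such that
\begin{equation}\label{proj}
Pu=u,\qquad P'v=v,\qquad P^TP'=0,
\end{equation}
the entries of $P$ lie in $\langle P'\rangle$, and those of $P'$ lie in
$\langle P\rangle$.
\end{Prop}

\begin{proof}
Set
\begin{align*}
E&:=\{x\in A^N : x^Tv=0\}, & P&:=P_E,\\
E'&:=\{y\in B^N : y^TP=0\}, & P'&:=P_{E'}.
\end{align*}
Then $u\in E$, $v\in E'$ and $E'$ is orthogonal to $E$, which gives
(\ref{proj}). Moreover,
$$E=\{x\in A^N : x^TP'=0\}.$$
Indeed, the left side lies in the right side because $P^TP'=0$, and the converse
follows from $v=P'v$. Now apply Lemma~\ref{polar} with $c=P'$ and with $c=P$.
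\end{proof}

\section{Iteration of linear reflections}

\begin{Prop}\label{iterate}
Let $c$ and $c'$ be matrices over $A$ and $B$ respectively. If the entries of $c$
lie in $\langle c'\rangle$ and those of $c'$ lie in $\langle c\rangle$, then
$c(z)$ and $c'(\zeta)$ are algebraic.
\end{Prop}

\begin{proof}
Each entry of $c$ is a quotient of two polynomials in finitely many entries of
the derivatives of $c'$, with algebraic holomorphic coefficients, and vice versa.
Choose a nonempty open set $W\subset\M$ near $o$ on which $c$, $c'$ and these
coefficients are holomorphic and the finitely many denominators have no zeros.
Differentiating in the chart $(z,\tau)$, we express every $\d^\alpha c$ on $W$ in
the same way through the derivatives of $c'$, with powers of the old
denominators. The chart $(t,\zeta)$ does the same for every $\d^\alpha c'$.
Hence, by (a), for an algebraic holomorphic map $\gamma$ from a ball in $\C^k$
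into $W$,
\begin{equation}\label{good}
\text{all $(\d^\alpha c)\circ\gamma$ are algebraic}
\iff
\text{all $(\d^\alpha c')\circ\gamma$ are algebraic}.
\end{equation}
Call such a map $\gamma$ {\em good} if it is an embedding and the equivalent
conditions in (\ref{good}) hold. Points of $W$ are good maps with $k=0$. Choose a
good $\gamma$ with $k$ maximal, and let $S$ be its image.

Suppose that some $X_j$ is not tangent to $S$ at a point $\gamma(s_0)$. In the
chart $(t,\zeta)$ write $\gamma(s)=(t(s),\zeta(s))$, and put
$$\tilde\gamma(s,\lambda):=(t(s)+\lambda\epsilon_j,\ \zeta(s)),\qquad\lambda\in\C,$$
where $\epsilon_j$ is the $j$-th unit vector. Near $(s_0,0)$ this is an algebraic
embedding into $W$. As $c'$ depends only on $\zeta$, the functions
$(\d^\alpha c')(\tilde\gamma(s,\lambda))=(\d^\alpha c')(\gamma(s))$ are
algebraic. So $\tilde\gamma$ is good, contradicting the maximality of $k$. Thus
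all $X_j$ are tangent to $S$. Using $c$ and the chart $(z,\tau)$, we see likewise
that all $Y_j$ are tangent to $S$.

Their iterated brackets are then tangent to $S$ as well, so $S$ is open in $\M$
by Lemma~\ref{charts}(ii). Hence $c=(c\circ\gamma)\circ\gamma^{-1}$ is algebraic
on $S$. Fixing $\tau$, we find that $c(z)$ is algebraic on an open set, and so
everywhere by the identity theorem. The same argument applies to $c'$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{main}}]
Let $f\colon D\to\C^{n'}$ be a local holomorphism from $M$ into $M'$. Adding the
squared moduli of the defining polynomials of $M'$ and expanding in monomials, we
can write
$$M'=\{w\in U' : a(w)^T\,\ov{b(w)}=0\}$$
with $U'$ open and $a,b\colon\C^{n'}\to\C^N$ holomorphic polynomial maps. Put
$$u(z):=a(f(z)),\qquad v(\zeta):=\ov{b(f(\bar\zeta))}.$$
Then $u^Tv$ vanishes on $M$, and hence on $\M$ by (\ref{uniq}). Let $P$ and $P'$
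be given by Proposition~\ref{reflect}. By Proposition~\ref{iterate}, $P(z)$ and
$R(z):=\ov{P'(\bar z)}$ are algebraic. By (\ref{uniq}) they are both holomorphic
in a ball $D_0\subset D$ centered at some point $q\in M$ close to $p$. There
(\ref{proj}) gives
\begin{equation}\label{final}
P\,a(f)=a(f),\qquad R\,b(f)=b(f),\qquad P(q)^T\,\ov{R(q)}=0.
\end{equation}

Let $Z$ and $Z_0$ be the complex Zariski closures of the images of $D_0$ under
$(P,R,f)$ and $(P,R)$. They are irreducible, with function fields $\C(P,R,f)$ and
$\C(P,R)$. Let $\Sigma\subset\C^{n'}$ be the fiber of the dominant projection
$Z\to Z_0$ over $(P(q),R(q))$. It contains $f(q)$. The first two identities in
(\ref{final}) are polynomial in $(P,R,f)$, so they hold on $Z$. Hence for every
$w\in\Sigma$,
$$a(w)^T\,\ov{b(w)}=a(w)^T\,P(q)^T\,\ov{R(q)}\;\ov{b(w)}=0.$$
Thus $\Sigma\cap U'\subset M'$. A positive-dimensional component of $\Sigma$
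through $f(q)$ would have a regular point in $U'$, and so would yield an analytic
disc in $M'$. By condition~2, $f(q)$ is therefore an isolated point of $\Sigma$.
By (c), $\dim Z=\dim Z_0$, i.e.\ the components of $f$ are algebraic over
$\C(P,R)$. Since $P$ and $R$ are algebraic, $f$ is algebraic in $D_0$, and hence
in $D$.
\end{proof}

\begin{Rem}
{\rm The smoothness of $M$ and $M'$ was never used, so both may be arbitrary sets
of the form (\ref{Meq}). If condition~2 is dropped, (c) shows that the dimension
of $\Sigma$ at $f(q)$ is at least the transcendence degree of $\C(z,f)$ over
$\C(z)$. This recovers the bound of \cite{CMS} and \cite{Me2} for that degree by
the dimension of the complex-algebraic varieties in $M'$.}
\end{Rem}

\end{document}
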